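\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bg}[1]{\mathbf{#1}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Norm}{\operatorname{N}}
\newcommand{\Cent}{\operatorname{C}}
\newcommand{\Zent}{\operatorname{Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\title{On the Subnormalizer Conjecture for Groups of Lie Type\\ at Primes Dividing $q-1$}
\author{Claude}
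\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The subnormalizer conjecture of Moret\'o and Rizo compares the irreducible characters of a finite group that do not vanish at an $\ell$-element $x$ with those of the subnormalizer of $x$. We study it for groups of Lie type over a field with $q$ elements and good primes $\ell\geq5$ dividing $q-1$. We prove its strong form, in which values at $x$ are preserved up to sign, whenever $x$ lies in a maximally split torus. When $\ell^2$ does not divide the order of the Weyl group, we prove it for every $x$. This settles the conjecture at these primes for the exceptional groups other than the Suzuki and Ree groups. The Sylow subgroups need not be abelian, and the center need not be connected.

\vspace{0.25cm}
\noindent\textit{Mathematics Classification Number:} 20C15, 20C33
\end{abstract}

\section{Introduction}

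The McKay conjecture, now a theorem \cite{CS}, counts the irreducible characters of degree prime to $\ell$ of a finite group $G$ inside the normalizer of a Sylow $\ell$-subgroup. Moret\'o and Rizo have proposed a counterpart for character values, see \cite{Mo}. Let $x\in G$ be an $\ell$-element, let $\Irr^x(G)$ be the set of irreducible characters not vanishing at $x$, and let
\[\Sub_G(x):=\langle g\in G\mid \langle x\rangle\text{ is subnormal in }\langle x,g\rangle\rangle\]
be the subnormalizer of $x$. Their \emph{subnormalizer conjecture} asks for a bijection $\Irr^x(G)\to\Irr^x(\Sub_G(x))$ preserving the $\ell$-part of the degree and the field generated by the value at $x$. In the \emph{strong} form, the value at $x$ is itself preserved up to sign.

The best understood case is that of a \emph{picky} element, one lying in a unique Sylow $\ell$-subgroup. Its subnormalizer is the normalizer of that subgroup. For such elements, Malle and Schaeffer Fry \cite{MSF} proved the conjecture for quasi-simple groups of Lie type in non-defining characteristic, and the strong form under further hypotheses. Malle \cite{Ma1,Ma2} has determined subnormalizers in groups of Lie type and checked the conjecture in a number of cases. Symmetric groups are studied in \cite{MM}.

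For other elements the subnormalizer can be a large disconnected reductive group. If $\ell\mid q-1$, examples include $\mathrm{SL}_2(q)\wr S_n$ in $\mathrm{Sp}_{2n}(q)$ and $\mathrm{Spin}_8^+(q).S_3$ in ${\sf F}_4(q)$. Our main result compares the characters of $G$ with those of such subgroups, in all Lusztig series and for all isogeny types.

\begin{theorem}\label{thm:main}
Let $\bg G$ be a simple algebraic group defined over $\mathbb F_q$ with Frobenius endomorphism $F$, and let $W$ be the Weyl group of the $BN$-pair of $G=\bg G^F$. Let $\ell\geq5$ be a prime dividing $q-1$, with $\ell\geq7$ in type ${\sf E}_8$. Let $x\in G$ be an $\ell$-element, and assume that
\begin{enumerate}[label=(\alph*)]
\item $x$ lies in a maximally split torus of $\bg G$, or
\item $\ell^2\nmid|W|$.
\end{enumerate}
Then there is a bijection $\Omega\colon\Irr^x(G)\to\Irr^x(\Sub_G(x))$ such that, for all $\chi\in\Irr^x(G)$,
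\[\Omega(\chi)(x)=\pm\chi(x),\qquad\Omega(\chi)(1)_\ell=\chi(1)_\ell,\]
and $\chi$ and $\Omega(\chi)$ lie over the same character of $\Zent(G)$. In case (a) all signs can be taken positive.
\end{theorem}

\begin{corollary}\label{cor:simple}
Let $\ell\geq5$ be a prime dividing $q-1$. The strong subnormalizer conjecture holds for all $\ell$-elements of the following simple groups:
\begin{enumerate}[label=(\alph*)]
\item ${\sf G}_2(q)$, ${}^3{\sf D}_4(q)$, ${\sf F}_4(q)$, ${\sf E}_6(q)$, ${}^2{\sf E}_6(q)$, ${\sf E}_7(q)$ and, if $\ell\geq7$, ${\sf E}_8(q)$;
\item $\mathrm{PSL}_n(q)$, $\mathrm{PSU}_{2n}(q)$, $\mathrm{PSU}_{2n+1}(q)$, $\mathrm{PSp}_{2n}(q)$, $\Omega_{2n+1}(q)$, $\mathrm P\Omega^+_{2n}(q)$ and $\mathrm P\Omega^-_{2n+2}(q)$ with $n<2\ell$.
\end{enumerate}
\end{corollary}

In classical groups of larger rank we obtain the conjecture only for the elements in Theorem~\ref{thm:main}(a). The other $\ell$-elements of those groups are not treated here.

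Section 2 labels the Harish-Chandra series of certain disconnected subgroups of $G$, compatibly with conjugation and with Levi subgroups. Section 3 shows that the subnormalizers in question are among these subgroups. In Section 4 we compare the cuspidal pairs that contribute to values at $x$, and Section 5 assembles the bijection.

\subsection{Notation for characters and subnormalizers}

We write $\Irr(G)$ for the set of irreducible complex characters of a finite group $G$, and $\Irr_{\ell'}(G)$ for those of degree prime to $\ell$. The $\ell$-part of a positive integer $n$ is $n_\ell$, and the Sylow $\ell$-subgroup of an abelian group $T$ is $T_\ell$. The following description of subnormalizers is known, see \cite{Ma1}.

\begin{lemma}\label{lem:sub}
Let $x\in G$ be an $\ell$-element. Then $\Sub_G(x)$ contains $\Norm_G(Q)$ for every $\ell$-subgroup $Q$ containing $x$. It is generated by the normalizers of the Sylow $\ell$-subgroups containing $x$.
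\end{lemma}

\begin{proof}
If $x\in Q$ and $g\in\Norm_G(Q)$, then $\langle x\rangle$ is subnormal in $Q\langle g\rangle$, hence in $\langle x,g\rangle$. Conversely, if $\langle x\rangle$ is subnormal in $\langle x,g\rangle$, then $g$ normalizes $\mathrm O_\ell(\langle x,g\rangle)$, which contains $x$. So $\Sub_G(x)$ is generated by the groups $\Norm_G(Q)$. Every finite group is generated by the normalizers of its Sylow $\ell$-subgroups. Those of $\Norm_G(Q)$ contain $Q$ properly unless $Q$ is Sylow in $G$, and we conclude by induction on $[G:Q]$.
\end{proof}

\section{Labeling Harish-Chandra Series}

\subsection*{The Setting}

From now on $\bg G$, $F$, $q$ and $\ell$ are as in Theorem~\ref{thm:main}, and $p$ is the prime dividing $q$. Boldface letters denote algebraic groups, and the same letters in ordinary type their groups of $F$-fixed points. General references are \cite{Ca,MT}.

Fix a maximal split torus $\bg S$ of $\bg G$. Then $\bg T:=\Cent_{\bg G}(\bg S)$ is a maximally split torus, and $W=N/T$ with $N:=\Norm_{\bg G}(\bg T)^F$. Let $\Sigma$ be the root system of $\bg G$ relative to $\bg S$; it is of type ${\sf BC}$ for unitary groups of odd dimension. For $\alpha\in\Sigma$, let $\bg U_\alpha$ be the product of the root subgroups whose roots restrict to $\alpha$ or $2\alpha$.

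By a \emph{Levi subgroup} we always mean the centralizer $\bg M$ in $\bg G$ of a subtorus of $\bg S$. These correspond to the parabolic subsystems $\Sigma_M=\Sigma\cap\Q\Sigma_M$, with Weyl groups $W_M$. A \emph{cuspidal pair} $(\bg M,\sigma)$ consists of a Levi subgroup and a cuspidal character $\sigma\in\Irr(M)$. For $M\leq K\leq G$ we put
\[I_K:=\Norm_K(\bg M)_\sigma,\qquad\Gamma_K:=I_K/M.\]
By \cite[8.6]{Lu} and \cite{Ge}, $\sigma$ has an extension $\wt\sigma$ to $I_G$. The maximally split tori of $\bg M$ are $M$-conjugate. So $I_K=M(I_K\cap N)$, and any cuspidal pair that is $K$-conjugate to $(\bg M,\sigma)$ is conjugate to it under $K\cap N$.

\subsection{Subgroups of Root Type}

\begin{definition}
A subgroup of $G$ is \emph{of root type} if it is given as $K=K^\circ N_0$, where $\bg K^\circ$ is an $F$-stable connected reductive subgroup containing $\bg T$, and $T\leq N_0\leq N$ normalizes $\bg K^\circ$. For a Levi subgroup $\bg L\leq\bg K^\circ$ we set $R_L^K:=\Ind_{K^\circ}^K\circ R_L^{K^\circ}$, where $R_L^{K^\circ}$ is Harish-Chandra induction.
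\end{definition}

By the Mackey formula for $K^\circ$, two cuspidal pairs in $\bg K^\circ$ give the same character $R_M^K(\sigma)$ if they are $K$-conjugate, and disjoint characters otherwise. Moreover $\langle R_M^K(\sigma),R_M^K(\sigma)\rangle=|\Gamma_K|$.

\begin{lemma}\label{lem:roottype}
Let $T\leq N_0\leq N$ and let $X\subseteq\Sigma$ be $N_0$-stable. Assume that $N_0/T$ contains the reflections in all roots of $\Sigma\cap\Q X$. Then $K:=\langle N_0,U_\alpha\mid\alpha\in X\rangle$ is of root type, with $\bg K^\circ=\langle\bg T,\bg U_\alpha\mid\alpha\in X\rangle$.
\end{lemma}

\begin{proof}
We may assume $2X\cap\Sigma\subseteq X$. Note that $X$ is stable under its own reflections. Suppose that a commutator of two root subgroups for non-proportional roots in $X$ involves a root outside $X$. The rank two relations \cite[1.12.1, 2.4.5]{GLS} then give $\alpha,\beta\in X$ of equal length with $\alpha+\beta\in\Sigma\setminus X$ and $[\bg U_\alpha,\bg U_\beta]\neq1$, at an angle of $90^\circ$, or of $60^\circ$ in type ${\sf G}_2$. In coordinates, the commutator map $U_\alpha\times U_\beta\to U_{\alpha+\beta}$ is a non-zero multiple of a product or of the trace of a product, so it is onto. We may therefore add the $N_0$-orbit of $\alpha+\beta$ to $X$ without changing $K$ or $\bg K^\circ$.

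After finitely many such steps, the roots of $\bg G$ restricting into $X$ form a symmetric $p$-closed set. Then $\bg K^\circ$ is reductive with this root system \cite[13.6]{MT}, and $K^\circ=\langle T,U_\alpha\mid\alpha\in X\rangle$ by the Bruhat decomposition.
\end{proof}

\subsection{The Endomorphism Algebra}

For $K=K^\circ$, a labeling with property (b) below is due to Howlett and Lehrer \cite{HL80,HL83}, and its behavior under automorphisms is studied in \cite[Sect.~4]{MS}. We need disconnected groups and property (a) as well, so we go through their construction in a form that gives both.

\begin{proposition}\label{prop:label}
Let $K$ be of root type, let $(\bg M,\sigma)$ be a cuspidal pair with $\bg M\leq\bg K^\circ$, and let $\wt\sigma$ extend $\sigma$ to $I_G$. These data determine a bijection $\eta\mapsto\chi^K(\wt\sigma,\eta)$ from $\Irr(\Gamma_K)$ to the set of irreducible constituents of $R_M^K(\sigma)$, such that:
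\begin{enumerate}[label=(\alph*)]
\item $\chi^K({}^n\wt\sigma,{}^n\eta)=\chi^K(\wt\sigma,\eta)$ for all $n\in K\cap N$;
\item for every Levi subgroup $\bg L$ with $\bg M\leq\bg L\leq\bg K^\circ$ and every $\theta\in\Irr(\Gamma_L)$,
\[\big\langle\chi^K(\wt\sigma,\eta),\,R_L^K\chi^L(\wt\sigma,\theta)\big\rangle=\langle\eta|_{\Gamma_L},\theta\rangle.\]
\end{enumerate}
In particular, $\chi^K(\wt\sigma,\eta)$ has multiplicity $\eta(1)$ in $R_M^K(\sigma)$.
\end{proposition}

\begin{proof}
Write $\Gamma:=\Gamma_K$. It acts faithfully on the real vector space $\mathfrak a_M$ spanned by the cocharacters of the split part of $\Zent^\circ(\bg M)$. The roots of $\bg K^\circ$ outside $\bg M$ define walls in $\mathfrak a_M$. Each chamber $c$ gives a parabolic subgroup $Q_c=MU_c$ of $K^\circ$, and the groups $U_c$ all have the same order.

(1) \emph{Intertwining operators.} Realize $\wt\sigma$ as a unitary representation on a space $E$. Let $X_c$ be the space of functions $\phi\colon K\to E$ with $\phi(umk)=\sigma(m)\phi(k)$ for $u\in U_c$ and $m\in M$. It affords $R_M^K(\sigma)$. For chambers $c,c'$ and $\gamma=nM\in\Gamma$, define $K$-maps $j_{c',c}\colon X_c\to X_{c'}$ and $t_\gamma\colon X_c\to X_{\gamma c}$ by
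\[(j_{c',c}\phi)(k):=|U_{c'}\cap U_{-c}|^{-1/2}\sum_{u\in U_{c'}\cap U_{-c}}\phi(uk),\qquad(t_\gamma\phi)(k):=\wt\sigma(n)\phi(n^{-1}k).\]
The $t_\gamma$ are unitary, and $t_\gamma t_\delta=t_{\gamma\delta}$, $t_\gamma j_{c',c}=j_{\gamma c',\gamma c}t_\gamma$ and $j_{c',c}^*=j_{c,c'}$. If no wall separates $c'$ from both $c$ and $c''$, then $U_{c''}\cap U_{-c}=(U_{c'}\cap U_{-c})(U_{c''}\cap U_{-c'})$ with uniqueness of expression, so
\begin{equation}\label{eq:comp}
j_{c'',c'}\,j_{c',c}=j_{c'',c}.
\end{equation}

Put $b_\gamma=b^c_\gamma:=j_{c,\gamma c}t_\gamma\in\End_K(X_c)$. Define a linear form $\tau$ on $\End_K(X_c)$ by $(b\phi)(1)=\tau(b)\phi(1)$ for $\phi$ supported on $Q_c$. The definitions give $\tau(b_\gamma)=0$ for $\gamma\neq1$, and $\tau(j_{c,c'}j_{c',c})=1$.

(2) \emph{Crossing a wall.} Let $c,c'$ be adjacent along a wall $h$. Let $\bg M_h\leq\bg K^\circ$ be generated by $\bg M$ and the root subgroups whose roots vanish on $h$. Then $j_{c,c'}j_{c',c}$ is induced from an endomorphism of $R_M^{M_h}(\sigma)$. These endomorphisms form a space of dimension $|\Gamma_{M_h}|\leq2$. Call $h$ \emph{special} if the dimension is $2$.

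If $h$ is not special, applying $\tau$ shows that $j_{c,c'}j_{c',c}=1$. If $h$ is special, then $\Gamma_{M_h}$ is generated by a reflection $s$ in $h$. The operator $b_s$ is self-adjoint, and
\begin{equation}\label{eq:quad}
b_s^2=j_{c,c'}j_{c',c}=1+y_sb_s
\end{equation}
for a real number $y_s$. This number is computed in $M_h$, and conjugation by the $t_\gamma$ shows that it depends only on the $\Gamma$-class of $s$.

It follows that \eqref{eq:comp} holds as soon as no \emph{special} wall separates $c'$ from both $c$ and $c''$. Indeed, follow a minimal gallery from $c'$ to $c''$, and consider a step from $d$ to $d'$. If it moves away from $c$, then $j_{d',d}j_{d,c}=j_{d',c}$ by (1). Otherwise $j_{d,c}=j_{d,d'}j_{d',c}$ and the wall crossed is not special, so the same equality holds.

(3) \emph{Deformation.} The special walls are permuted by $\Gamma$, so their reflections generate a normal reflection subgroup $R$. Let $\mathfrak c$ be the chamber of $R$ containing $c$. Then $\Gamma=R\rtimes C$, where $C$ is the stabilizer of $\mathfrak c$. Let $l(\gamma)$ be the number of special walls separating $c$ from $\gamma c$. By (2),
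\[b_\gamma b_\delta=b_{\gamma\delta}\quad\text{whenever }l(\gamma\delta)=l(\gamma)+l(\delta).\]
Also by (2), for any chamber $c_1\subseteq\mathfrak c$ the map $j_{c_1,c}$ is an isomorphism carrying each $b^c_\gamma$ to $b^{c_1}_\gamma$. Hence $b_s^2=1+y_sb_s$ for every simple reflection $s$ of $R$.

For $z\in[0,1]$, let $\mathcal H_z$ be the extended Iwahori--Hecke algebra with basis $(b_\gamma)_{\gamma\in\Gamma}$ and these relations, with $zy_s$ in place of $y_s$. The coefficient of $b_1$ in $b_\gamma b_{\delta^{-1}}$ is $1$ if $\gamma=\delta$ and $0$ otherwise. Using $\tau$, we see that $\mathcal H_1\to\End_K(X_c)$ is injective, hence bijective by dimension. We also see that each $\mathcal H_z$ has a positive definite trace for the antilinear anti-involution $b_\gamma\mapsto b_{\gamma^{-1}}$, so it is semisimple.

By Tits's deformation argument, each $\eta\in\Irr(\Gamma)=\Irr(\mathcal H_0)$ extends to a unique continuous family of irreducible characters $\eta_z$ of $\mathcal H_z$, and all irreducible characters of $\mathcal H_z$ arise once in this way. Let $\chi^K(\wt\sigma,\eta)$ be the constituent of $X_c$ whose multiplicity space affords $\eta_1$.

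(4) \emph{Independence of $c$.} We have seen that moving $c$ inside $\mathfrak c$ does not affect the labels. For $\gamma\in R$, the isomorphism $t_\gamma$ carries $b^c_\delta$ to $b^{\gamma c}_{\gamma\delta\gamma^{-1}}$. This rule defines an isomorphism between the two deformed algebras for every $z$, and for $z=0$ it is an inner automorphism of $\mathbb C\Gamma$. So $c$ and $\gamma c$ give the same labels. As $R$ is transitive on its chambers, the labels do not depend on $c$. Now (a) follows by transport of structure.

(5) \emph{Levi subgroups.} Choose $c$ so that its closure contains a generic point of $\mathfrak a_L\subseteq\mathfrak a_M$. Then $X_c$ is obtained by applying $R_L^K$ to the corresponding module for $L$. For $\gamma\in\Gamma_L$, the operator $b_\gamma$ is induced from its counterpart for $L$, and all walls separating $c$ from $\gamma c$ contain $\mathfrak a_L$. The walls containing $\mathfrak a_L$ are those of $\bg L$, with the same groups $\bg M_h$. Therefore the $b_\gamma$ with $\gamma\in\Gamma_L$ span in $\mathcal H_z$ the algebra $\mathcal H^L_z$ attached to $L$. The multiplicity of $\theta_z$ in the restriction of $\eta_z$ is a continuous integer-valued function of $z$. Its values at $z=1$ and $z=0$ are the two sides of (b).
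\end{proof}

\subsection{Degrees and Values}

\begin{lemma}\label{lem:degree}
With the notation of Proposition~\ref{prop:label},
\[\chi^K(\wt\sigma,\eta)(1)_\ell=[K:I_K]_\ell\,\sigma(1)_\ell\,\eta(1)_\ell.\]
\end{lemma}

\begin{proof}
Let $\chi^\circ$ be a constituent of $R_M^{K^\circ}(\sigma)$ of multiplicity $m^\circ$. Its degree is $[K^\circ:M]_{p'}\sigma(1)D(q)$, where the generic degree $D$ satisfies $D(1)=m^\circ/|\Gamma_{K^\circ}|$. Since $\ell\geq5$ divides $q-1$, the quotient $D(q)/D(1)$ is an $\ell$-adic unit; see \cite[4.2, 6.3]{Ma07} and the proof of \cite[Lemma~2.9]{CSS}. Thus
\[\chi^\circ(1)_\ell=[K^\circ:I_{K^\circ}]_\ell\,\sigma(1)_\ell\,m^\circ_\ell.\]

Now take $\chi^\circ$ below $\chi:=\chi^K(\wt\sigma,\eta)$. A conjugate ${}^k\chi^\circ$ occurs in $R_M^{K^\circ}(\sigma)$ exactly when $k\in K^\circ I_K$, and then it has multiplicity $m^\circ$. Clifford's theorem gives
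\[\chi(1)/\eta(1)=[K:K^\circ I_K]\,\chi^\circ(1)/m^\circ.\]
Since $[K:K^\circ I_K][K^\circ:I_{K^\circ}]=[K:I_K]$, the claim follows.
\end{proof}

The next lemma is Curtis's formula.

\begin{lemma}\label{lem:value}
Let $K$ be of root type, $\bg L\leq\bg K^\circ$ a Levi subgroup, and $x\in L$ semisimple with $\Cent^\circ_{\bg G}(x)\leq\bg L$. Then $\chi(x)=\sum_{\psi\in\Irr(L)}\langle\chi,R_L^K\psi\rangle\,\psi(x)$ for all $\chi\in\Irr(K)$.
\end{lemma}

\begin{proof}
Let $\bg L\bg U$ be an $F$-stable parabolic subgroup of $\bg K^\circ$ with Levi complement $\bg L$. By adjunction, the sum equals $|U|^{-1}\sum_{u\in U}\chi(xu)$. The group $\Cent_{\bg U}(x)$ is connected, so it lies in $\bg L$ and is trivial. Hence all elements of $xU$ are conjugate to $x$.
\end{proof}

\section{The Structure of Subnormalizers}

Subnormalizers of semisimple elements are the subject of \cite{Ma2}. We prove here the facts we need about them, in the form in which they will be used.

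\subsection{Elements of $\ell$-Power Order}

The group $N$ contains a Sylow $\ell$-subgroup $P$ of $G$, and $\Norm_G(P)\leq N$ for each such $P$, see \cite[5.14]{Ma07}.

\begin{lemma}\label{lem:ell}
Let $v\in W$ have $\ell$-power order.
\begin{enumerate}[label=(\alph*)]
\item The Weyl group of the Levi subgroup $\Cent_{\bg G}((\bg S^v)^\circ)$ is a product of symmetric groups $S_m$, each $m$ a power of $\ell$, and $v$ is an $m$-cycle in each factor.
\item Let $y\in\bg T$ be an $\ell$-element with ${}^vF(y)=y$. Then $y\in\bg S$, the set $\Sigma_y:=\{\alpha\in\Sigma\mid\alpha(y)=1\}$ is a $v$-stable parabolic subsystem, and $\Cent^\circ_{\bg G}(y)$ is the corresponding Levi subgroup.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This Weyl group is the smallest parabolic subgroup containing $v$. So $v$ fixes no non-zero vector in the reflection representation of any irreducible factor. In types ${\sf B}$, ${\sf C}$ and ${\sf D}$ such elements have even order. A factor of exceptional type would have order divisible by $\ell$ and rank divisible by $\ell-1$, which our assumptions on $\ell$ exclude. In $S_m$ such an element is an $m$-cycle.

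(b) On $\bg T$ we have $F(t)=\varphi(t)^q$, where $\varphi$ has order at most $3$, commutes with $v$, and satisfies $\bg S=(\bg T^\varphi)^\circ$. On the $\ell^k$-torsion subgroup of $\bg T$, the automorphism $t\mapsto{}^vt^q$ has $\ell$-power order and commutes with $\varphi$. Their product fixes $y$, so each of them does. Hence $\langle y\rangle$ is $v$-stable. Also $y\in\bg S$, because $\bg T^\varphi/\bg S$ has order prime to $\ell$.

The prime $\ell$ is good for the reduced system of $\Sigma$, so $\Z\Sigma/\Z\Sigma_y$ has no $\ell$-torsion \cite[I.4]{SS}. Thus $\Sigma_y=\Sigma\cap\Q\Sigma_y$. Finally, $\Cent^\circ_{\bg G}(y)$ is generated by $\bg T$ and the root subgroups that $y$ centralizes.
\end{proof}

A factor $S_m$ with $m>1$ as in (a) corresponds to a quasi-simple normal subgroup of the finite Levi subgroup. This is a central quotient of $\mathrm{SL}_m(q_1)$ with $q_1\in\{q,q^2\}$, and $m\geq5$, $q_1\geq8$.

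\subsection{Split Elements}

\begin{proposition}\label{prop:split}
Let $x\in T$ be an $\ell$-element. Then $H:=\Sub_G(x)$ is of root type and contains $N$. Moreover, $\bg L:=\Cent^\circ_{\bg G}(x)$ is a Levi subgroup contained in $\bg H^\circ$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:ell}(b), $\bg L$ is a Levi subgroup. Lemma~\ref{lem:sub}, applied to $T_\ell$ and $\langle x\rangle$, shows that $H$ contains $N$ and $L$. Let $P'$ be a Sylow $\ell$-subgroup containing $x$. We show that, after replacing $P'$ by an $L$-conjugate, there is a Levi subgroup $\bg L'$ with
\[\Norm_G(P')\leq\langle N,L'\rangle\leq H.\]
Then $H$ is generated by $N$ and Levi subgroups, one of which is $L$, and Lemma~\ref{lem:roottype} finishes the proof.

Choose a $G$-conjugate $(\bg S',\bg T',N')$ of $(\bg S,\bg T,N)$ with $\Norm_G(P')\leq N'$. The split torus $\bg S_1:=\Cent^\circ_{\bg S'}(x)$ lies in $\bg L$, so after conjugating by $L$ we may assume $\bg S_1\leq\bg S$. Put $\bg L':=\Cent_{\bg G}(\bg S_1)$. Both $\bg T$ and $\bg T'$ are maximally split in $\bg L'$, so they are $L'$-conjugate and $N'\leq\langle N,L'\rangle$.

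By Lemma~\ref{lem:ell}(a), applied to $\bg S'$, the group $L'$ is generated by $T$ and normal subgroups $A$ that are central quotients of groups $\mathrm{SL}_m(q_1)$. The element $x$ acts on the diagonal group $A\cap T'$ by permuting the $m$ entries cyclically. Put $D:=A\cap T'_\ell$, so that $D\leq P'\leq H$.

If $D\leq N$, then $[D,x]\leq T$ and $[[D,x],x]=1$. However, for $\zeta$ of order $\ell$, taking the commutator of $\operatorname{diag}(\zeta,\zeta^{-1},1,\ldots,1)$ with $x$ twice gives a matrix with entries $\zeta,\zeta^{-3},\zeta^3,\zeta^{-1},1,\ldots,1$ in some order. This is not scalar, so $D\not\leq N$.

Thus $H\cap A$ properly contains the monomial subgroup $N\cap A$. The monomial subgroup of $\mathrm{SL}_m(q_1)$ is maximal for $m\geq5$ and $q_1\geq5$, see \cite[Ch.~8]{BHR} and \cite[Table~3.5.A]{KL}. So $A\leq H$ for each $A$, and $L'\leq H$.
\end{proof}

\subsection{Non-Split Elements}

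\begin{proposition}\label{prop:nonsplit}
Assume $\ell^2\nmid|W|$, and let $x$ be an $\ell$-element lying in no maximally split torus. After replacing $x$ by a conjugate, $H:=\Sub_G(x)$ is of root type, and there is a Levi subgroup $\bg L$ such that:
\begin{enumerate}[label=(\alph*)]
\item $x\in\Cent^\circ_{\bg G}(x)\leq\bg L\leq\bg H^\circ$;
\item $\Sigma_L$ has a component $\Sigma_A$ of type ${\sf A}_{\ell-1}$, and the image of $x$ in the corresponding quotient $\mathrm{PGL}_\ell(q_1)$ of $L$ is irreducible;
\item $H$ contains the stabilizer $N_0$ of $\Sigma_A$ in $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We may assume that $x$ lies in a Sylow $\ell$-subgroup $P\leq N$. Its image $v\in W$ has order $\ell$, and $P=T_\ell\langle x\rangle$. Put $\bg S_1:=(\bg S^v)^\circ$ and $\bg L_1:=\Cent_{\bg G}(\bg S_1)$, so $P\leq L_1$. By Lemma~\ref{lem:ell}(a), the root system $\Sigma_A$ of $\bg L_1$ has type ${\sf A}_{\ell-1}$. Let $\pi\colon L_1\to\mathrm{PGL}_\ell(q_1)$ be induced by the adjoint quotient. Its kernel is central.

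The element $\pi(x)$ is represented by a monomial matrix with characteristic polynomial $X^\ell-a$. As $\ell\mid q_1-1$, this polynomial either splits into distinct linear factors or is irreducible. In the first case $x$ would lie in a maximally split torus. So $\pi(x)$ is irreducible, and $\bg T_x:=\Cent^\circ_{\bg L_1}(x)$ is a maximal torus with split part $\bg S_1$. In particular, $\bg S_1$ is a maximal split torus of $\bg C:=\Cent^\circ_{\bg G}(x)$.

(2) We claim that $H=\langle\Norm_G(\bg L_1),C\rangle$. The Singer subgroup of $\mathrm{PGL}_\ell(q_1)$ containing $\pi(x)$ has Sylow $\ell$-subgroup $\langle\pi(x)\rangle$, and it meets $\mathrm{PSL}_\ell(q_1)$ in a subgroup of index $\ell$. So it equals $\pi(T_x)$ and lies in $\pi(H\cap L_1)$.

By Kantor's theorem \cite{Ka}, a subgroup of $\mathrm{GL}_n(q_1)$ containing a Singer cycle has a normal subgroup $\mathrm{GL}_{n/s}(q_1^s)$ for some $s\mid n$. Hence $\pi(H\cap L_1)$ is $\mathrm{PGL}_\ell(q_1)$ or lies in the Singer normalizer. The order of the latter has $\ell$-part $\ell^2$, while $|\pi(P)|\geq\ell^{\ell-1}$. So the first case occurs. As $\ker\pi\leq\Cent_G(x)\leq H$, we get $L_1\leq H$, and then $\Norm_G(\bg L_1)\leq H$ by the Frattini argument. Also $C\leq H$.

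Conversely, $\Norm_G(P)\leq N$ normalizes $\langle v\rangle$, hence $\bg L_1$. Apply (1) to any other Sylow $\ell$-subgroup $P'$ containing $x$. We find that $\Norm_G(P')$ normalizes the centralizer of a maximal split torus of $\bg C$. That torus is $C$-conjugate to $\bg S_1$, so the claim follows from Lemma~\ref{lem:sub}.

(3) Next we describe $\bg C$. We have $\bg T_x={}^g\bg T$ for some $g\in[\bg L_1,\bg L_1]$ such that $g^{-1}F(g)$ represents $v$. Then Lemma~\ref{lem:ell}(b) applies to $y:=g^{-1}xg$. Since $x$ is regular in $\bg L_1$, we have $\Sigma_y\cap\Sigma_A=\emptyset$. As $\Sigma_y$ is parabolic, $\Q\Sigma_y\cap\Q\Sigma_A$ is a proper submodule of the irreducible $\Q\langle v\rangle$-module $\Q\Sigma_A$, so it is zero. It contains $\alpha-v\alpha$ for all $\alpha\in\Sigma_y$. Hence $\Sigma_y$ lies in the set $\Sigma_A^\perp$ of roots orthogonal to $\Sigma_A$.

The subsystem $\Sigma_A\cup\Sigma_A^\perp$ is parabolic. In classical types, $\Sigma_A$ involves $\ell$ of the standard coordinates and $\Sigma_A^\perp$ consists of the roots involving none of these. In exceptional types the possibilities are
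\[{\sf A}_4{\sf A}_1\subset{\sf E}_6,\qquad{\sf A}_4{\sf A}_2\subset{\sf E}_7,\qquad{\sf A}_6\subset{\sf E}_7,\qquad{\sf A}_6{\sf A}_1\subset{\sf E}_8.\]
It follows that $g$ centralizes $\bg U_\alpha$ for $\alpha\in\Sigma_y$. So $\bg C=\langle\bg T_x,\bg U_\alpha\mid\alpha\in\Sigma_y\rangle$ and $C=\langle T_x,U_\alpha\mid\alpha\in\Sigma_y\rangle$. It also follows that $\Sigma_A\cup\Sigma_y$ is parabolic. Let $\bg L$ be the corresponding Levi subgroup; it contains $\bg C$.

(4) Since $\Norm_G(\bg L_1)=L_1N_0$, steps (2) and (3) give
\[H=\langle N_0,U_\alpha\mid\alpha\in\Sigma_A\cup N_0\Sigma_y\rangle.\]
The group $N_0/T$ stabilizes $\Sigma_A\cup\Sigma_A^\perp$ and contains its Weyl group. So Lemma~\ref{lem:roottype} applies, and all assertions follow.
\end{proof}

\section{Cuspidal Pairs of $G$ and of the Subnormalizer}

Let $x$ be as in Theorem~\ref{thm:main} and $H:=\Sub_G(x)$. After conjugation we are in the \emph{split case} of Proposition~\ref{prop:split} or in the \emph{non-split case} of Proposition~\ref{prop:nonsplit}. In either case we keep the Levi subgroup $\bg L$ given there. In the non-split case, $W_L=W_A\times W'$, where $W_A\cong S_\ell$ is the Weyl group of $\Sigma_A$ and $W'$ has order prime to $\ell$.

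For a cuspidal pair $(\bg M,\sigma)$ with $\bg M\leq\bg L$ and an extension $\wt\sigma$, define a class function on $\Gamma_L$ by
\[f_{\wt\sigma}:=\sum_{\theta\in\Irr(\Gamma_L)}\chi^L(\wt\sigma,\theta)(x)\,\overline\theta.\]
Then every character $\rho$ of $\Gamma_L$ satisfies
\begin{equation}\label{eq:f}
\sum_{\theta\in\Irr(\Gamma_L)}\langle\rho,\theta\rangle\,\chi^L(\wt\sigma,\theta)(x)=\frac1{|\Gamma_L|}\sum_{\gamma\in\Gamma_L}\rho(\gamma)f_{\wt\sigma}(\gamma).
\end{equation}

\begin{definition}
A cuspidal pair $(\bg M,\sigma)$ with $\bg M\leq\bg L$ is \emph{of the first kind} if we are in the split case, or if we are in the non-split case and $\Sigma_A\subseteq\Sigma_M$. It is \emph{of the second kind} if it is not of the first kind and $\ell$ divides $|\Gamma_L|$. Pairs of either kind are called \emph{relevant}.
\end{definition}

\begin{lemma}\label{lem:support}
If $\bg M\leq\bg L$ and $(\bg M,\sigma)$ is not of the first kind, then $f_{\wt\sigma}$ vanishes on all $\ell'$-elements of $\Gamma_L$. In particular, $f_{\wt\sigma}=0$ unless the pair is relevant.
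\end{lemma}

\begin{proof}
We are in the non-split case and $\Sigma_A\not\subseteq\Sigma_M$, so $W_M$ has order prime to $\ell$. Let $\gamma\in\Gamma_L\leq\Norm_{W_L}(W_M)/W_M$ be an $\ell'$-element. The preimage of $\langle\gamma\rangle$ in $W_L$ is an $\ell'$-group. Its projection to $S_\ell$ is therefore intransitive, and lies in a proper parabolic subgroup $W''$ of $W_A$. Let $\bg L'$ be the Levi subgroup with Weyl group $W''\times W'$. Then $\bg M\leq\bg L'$ and $\gamma\in\Gamma_{L'}$.

By Proposition~\ref{prop:nonsplit}(b), no $L$-conjugate of $x$ lies in a parabolic subgroup of $L$ with Levi complement $L'$. So all characters $R_{L'}^L\psi$ vanish at $x$. By Proposition~\ref{prop:label}(b), the left side of \eqref{eq:f} is then zero for every $\rho$ induced from $\Gamma_{L'}$. Thus $f_{\wt\sigma}$ vanishes on $\Gamma_{L'}$.
\end{proof}

\begin{lemma}\label{lem:fusion}
\begin{enumerate}[label=(\alph*)]
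\item Relevant pairs that are $G$-conjugate are conjugate under $H\cap N$.
\item For a pair of the first kind, $\Gamma_H=\Gamma_G$.
\item For a pair of the second kind, $\Gamma_G$ has a Sylow $\ell$-subgroup $D$ of order $\ell$ with $\Norm_{\Gamma_G}(D)\leq\Gamma_H$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the split case this is clear, as $N\leq H$. Consider the non-split case. For any subgroup of order $\ell$ of $W_A$, the roots orthogonal to its fixed space are those of $\Sigma_A$. So an element of $W$ that conjugates such a subgroup into $W_A$ lies in $N_0/T$. Recall that $N_0\leq H$.

The group $W$ acts on cuspidal pairs. The stabilizer of a relevant pair in $W_L$ has order divisible by $\ell$. So it contains a subgroup $D_0\leq W_A$ of order $\ell$, which is a Sylow subgroup of $W$.

(a) Let $w\in W$ map one relevant pair to another. By Sylow's theorem in the stabilizer of the second pair, we may assume that $w$ maps the group $D_0$ of the first pair to that of the second. Then $w\in N_0/T$.

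(b) Here $\Sigma_A$ is the only component of $\Sigma_M$ whose Weyl group has order divisible by $\ell$. Hence $I_G\cap N\leq N_0$, and $I_G\leq H$.

(c) Take $D:=D_0W_M/W_M$. By the Frattini argument, each element of $\Norm_{\Gamma_G}(D)$ has a representative in $\Norm_W(D_0)\leq N_0/T$.
\end{proof}

For pairs of the second kind we use Brauer's description of the characters of groups of order divisible by $\ell$ exactly once \cite{Br}; see also \cite{Da}.

\begin{theorem}[Brauer]\label{thm:brauer}
Let $\Gamma$ be a finite group with a Sylow $\ell$-subgroup $D$ of order $\ell$. The irreducible characters of degree divisible by $\ell$ vanish on all $\ell$-singular elements. There are a bijection $\eta\mapsto\eta'$ from $\Irr_{\ell'}(\Gamma)$ to $\Irr(\Norm_\Gamma(D))$ and signs $\varepsilon_\eta$ such that $\eta(\gamma)=\varepsilon_\eta\eta'(\gamma)$ for all $\ell$-singular $\gamma\in\Norm_\Gamma(D)$.
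\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}

Let $K\in\{G,H\}$. By Lemmas~\ref{lem:value} and~\ref{lem:support}, every character in $\Irr^x(K)$ is a constituent of $R_M^K(\sigma)$ for some relevant pair $(\bg M,\sigma)$. By Lemma~\ref{lem:fusion}(a), the relevant pairs fall into the same classes under $G$ and under $H$. So it suffices to construct $\Omega$ for one class at a time.

Fix a relevant pair $(\bg M,\sigma)$ and an extension $\wt\sigma$. By Lemma~\ref{lem:fusion}(a), we can choose $n_1,\ldots,n_r\in H\cap N$ such that the pairs ${}^{n_i}(\bg M,\sigma)$ represent the $L$-classes of relevant pairs conjugate to $(\bg M,\sigma)$. Conjugating the group $\Gamma_L$ and the function $f_{{}^{n_i}\wt\sigma}$ of the $i$-th pair back by $n_i$, we get a subgroup $\Gamma_i\leq\Gamma_H$ and a class function $f_i$ on it. Now Lemma~\ref{lem:value}, Proposition~\ref{prop:label} and \eqref{eq:f} give
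\begin{equation}\label{eq:main}
\chi^K(\wt\sigma,\eta)(x)=\sum_{i=1}^r\frac1{|\Gamma_i|}\sum_{\gamma\in\Gamma_i}\eta(\gamma)f_i(\gamma)\qquad\text{for all }\eta\in\Irr(\Gamma_K).
\end{equation}
The groups $\Gamma_i$ and the functions $f_i$ are the same for $K=G$ and $K=H$.

Suppose the pair is of the first kind. Then $\Gamma_G=\Gamma_H$, and we put $\eta^*:=\eta$ for all $\eta\in\Irr(\Gamma_G)$. By \eqref{eq:main}, the characters $\chi^G(\wt\sigma,\eta)$ and $\chi^H(\wt\sigma,\eta^*)$ take the same value at $x$. In the split case all relevant pairs are of this kind.

Suppose the pair is of the second kind. Then so are all the pairs ${}^{n_i}(\bg M,\sigma)$, since their Levi subgroups have Weyl groups of order prime to $\ell$. By Lemma~\ref{lem:fusion}(c), Theorem~\ref{thm:brauer} applies to $\Gamma_G$ and $\Gamma_H$ with the same Sylow normalizer. Every $\ell$-singular element of $\Gamma_H$ is $\Gamma_H$-conjugate into that normalizer. We obtain a bijection
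\[\Irr_{\ell'}(\Gamma_G)\to\Irr_{\ell'}(\Gamma_H),\qquad\eta\mapsto\eta^*,\]
such that $\eta$ and $\eta^*$ agree on the $\ell$-singular elements of $\Gamma_H$, up to a sign depending only on $\eta$. By Lemma~\ref{lem:support}, only such elements contribute to \eqref{eq:main}. Hence
\[\chi^H(\wt\sigma,\eta^*)(x)=\pm\chi^G(\wt\sigma,\eta)(x).\]
For the same reason, $\chi^K(\wt\sigma,\eta)(x)=0$ whenever $\ell\mid\eta(1)$.

In both cases, the rule $\Omega(\chi^G(\wt\sigma,\eta)):=\chi^H(\wt\sigma,\eta^*)$ restricts to a bijection between the constituents of $R_M^G(\sigma)$ and of $R_M^H(\sigma)$ that do not vanish at $x$. The indices $[G:H]$ and $[I_G:I_H]$ are prime to $\ell$, and $\eta(1)_\ell=\eta^*(1)_\ell$. So $\Omega$ preserves $\ell$-parts of degrees by Lemma~\ref{lem:degree}. Finally $\Zent(G)\leq M$, and all these constituents lie over the same character of $\Zent(G)$ as $\sigma$. This proves Theorem~\ref{thm:main}.\qed

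\begin{proof}[Proof of Corollary~\ref{cor:simple}]
Write the simple group as $G/Z$, with $\bg G$ simply connected and $Z=\Zent(G)$. In each of the listed cases $\ell^2\nmid|W|$. An $\ell$-element of $G/Z$ has the form $xZ$ for an $\ell$-element $x\in G$. The Sylow $\ell$-subgroups containing $xZ$ are the images of those containing $x$, and their normalizers correspond. So $\Sub_{G/Z}(xZ)=\Sub_G(x)/Z$ by Lemma~\ref{lem:sub}. Now restrict $\Omega$ to the characters with $Z$ in their kernel.
\end{proof}

\begin{thebibliography}{MSF25}

\bibitem[BHR13]{BHR} J.~N. Bray, D.~F. Holt and C.~M. Roney-Dougal, \emph{The Maximal Subgroups of the Low-Dimensional Finite Classical Groups}, Cambridge University Press, 2013.

\bibitem[Bra42]{Br} R. Brauer, On groups whose order contains a prime number to the first power I, \emph{Amer. J. Math.} 64 (1942), 401--420.

\bibitem[CSS21]{CSS} M. Cabanes, A.~A. Schaeffer Fry and B. Sp\"ath, On the inductive Alperin--McKay conditions in the maximally split case, \emph{Math. Z.} 299 (2021), 2419--2441.

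\bibitem[CS24]{CS} M. Cabanes and B. Sp\"ath, The McKay conjecture on character degrees, arXiv:2410.20392.

\bibitem[Car85]{Ca} R.~W. Carter, \emph{Finite Groups of Lie Type: Conjugacy Classes and Complex Characters}, Wiley, 1985.

\bibitem[Dad66]{Da} E.~C. Dade, Blocks with cyclic defect groups, \emph{Ann. of Math.} 84 (1966), 20--48.

\bibitem[Gec93]{Ge} M. Geck, A note on Harish-Chandra induction, \emph{Manuscripta Math.} 80 (1993), 393--401.

\bibitem[GLS98]{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, American Mathematical Society, 1998.

\bibitem[HL80]{HL80} R.~B. Howlett and G.~I. Lehrer, Induced cuspidal representations and generalised Hecke rings, \emph{Invent. Math.} 58 (1980), 37--64.

\bibitem[HL83]{HL83} R.~B. Howlett and G.~I. Lehrer, Representations of generic algebras and finite groups of Lie type, \emph{Trans. Amer. Math. Soc.} 280 (1983), 753--779.

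\bibitem[Kan80]{Ka} W.~M. Kantor, Linear groups containing a Singer cycle, \emph{J. Algebra} 62 (1980), 232--234.

\bibitem[KL90]{KL} P. Kleidman and M. Liebeck, \emph{The Subgroup Structure of the Finite Classical Groups}, Cambridge University Press, 1990.

\bibitem[Lus84]{Lu} G. Lusztig, \emph{Characters of Reductive Groups over a Finite Field}, Princeton University Press, 1984.

\bibitem[Mal07]{Ma07} G. Malle, Height 0 characters of finite groups of Lie type, \emph{Represent. Theory} 11 (2007), 192--220.

\bibitem[Mal25a]{Ma1} G. Malle, Picky elements, subnormalisers, and character correspondences, preprint, 2025.

\bibitem[Mal25b]{Ma2} G. Malle, Subnormalisers of semisimple elements, preprint, 2025.

\bibitem[MSF25]{MSF} G. Malle and A.~A. Schaeffer Fry, The picky conjecture for groups of Lie type, preprint, 2025.

\bibitem[MS16]{MS} G. Malle and B. Sp\"ath, Characters of odd degree, \emph{Ann. of Math.} 184 (2016), 869--908.

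\bibitem[MT11]{MT} G. Malle and D. Testerman, \emph{Linear Algebraic Groups and Finite Groups of Lie Type}, Cambridge University Press, 2011.

\bibitem[Mar25]{MM} J. Mart\'inez Madrid, The picky and subnormalizer conjectures for symmetric groups, preprint, 2025.

\bibitem[Mor26]{Mo} A. Moret\'o, Alperin's main problem of block theory, arXiv:2605.11988.

\bibitem[SS70]{SS} T.~A. Springer and R. Steinberg, Conjugacy classes, in \emph{Seminar on Algebraic Groups and Related Finite Groups}, Lecture Notes in Math. 131, Springer, 1970, 167--266.

\end{thebibliography}

\end{document}
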